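\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\n}{\mathfrak n}
\newcommand{\Sg}{\mathbf S}
\newcommand{\V}{\mathsf V}
\newcommand{\T}{\mathsf T}
\newcommand{\tr}{\operatorname{tr}}

\title{The maximal order of Gaussian weak approximation schemes\\ of Ninomiya--Ninomiya type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ninomiya--Ninomiya scheme approximates a stochastic differential equation with weak order two by composing flows of ODEs whose coefficients are centred Gaussian variables. We determine how far this construction can be taken when the number of flows and the covariance are arbitrary. For every noise dimension $d\ge2$ the maximal weak order is exactly five. For scalar noise, order eleven is attained and order fourteen is impossible. Thus in no dimension are there Gaussian schemes of every order. The schemes use no Lie brackets and no extrapolation, and classical Runge--Kutta methods apply to each flow.
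\end{abstract}

\section{Introduction}
\subsection{The problem and background}
\subsubsection{The problem}
Let $B=(B^1,\dots,B^d)$ be a standard Brownian motion and put $B^0(t)=t$. Let $V_0,\dots,V_d$ be smooth vector fields on $\R^N$, bounded together with all their derivatives, and consider
\[
X(t,x)=x+\sum_{i=0}^d\int_0^tV_i(X(s,x))\circ dB^i(s).
\]
The aim of weak approximation is to compute $(P_tf)(x)=E[f(X(t,x))]$. Ninomiya and Ninomiya \cite{NN} replace a time step of length $s$ by the successive time-one flows of
\begin{equation}\label{fields}
W_j=s\,c_jV_0+\sqrt s\,\sum_{i=1}^dS^i_jV_i,\qquad j=1,\dots,M,
\end{equation}
where the $c_j$ are constants and the $S^i_j$ are centred and jointly Gaussian. We ask which weak orders can be reached in this way.

\subsubsection{Background}
In the framework of Kusuoka \cite{K04} and Lyons and Victoir \cite{LV}, weak order $(m-1)/2$ follows once the expected iterated integrals of Brownian motion are reproduced up to weight $m$. In \cite{NN} this is done for $m=5$ and $M=2$, with covariances of the form $E[S^i_jS^{i'}_{j'}]=R_{jj'}\delta_{ii'}$. It is also remarked there that $m=7$, $M=3$ admits no solution. Another scheme of order two is given in \cite{NV}, and Kusuoka \cite{K13} justified both for measurable test functions. Shinozaki \cite{Sh} reached order three with a random Lie polynomial in place of a composition of flows; see the discussion in \cite{NS}.

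With finitely supported laws every $m$ can be reached \cite{LV}, and there are recent constructions in \cite{HT,FHLL,KCF}. The existence proof in \cite{LV} rests on convexity. It does not apply here, because mixtures of Gaussian laws are not Gaussian. Arbitrary orders are also available from signed combinations of schemes \cite{OTV,AB}. In the opposite direction, Alamo and Sanz-Serna \cite{AS} proved that splitting integrators with forward substeps cannot exceed weak order two.

\subsubsection{Our results}
For $d\ge2$ we show that the moment conditions have a Gaussian solution if and only if $m\le11$. This raises the order in \cite{NN} from two to five, and five is optimal. For $d=1$ we prove solvability for $m\le23$ and unsolvability for $m\ge28$.

The proofs borrow several classical ideas. Cumulants are read as squared norms of contractions, as in \cite{NP}. The obstruction ends with Jacobson's trace argument for commutators \cite{J}. The construction removes errors weight by weight, in the manner of local controllability theory \cite{Su}, and it splits off a polynomial part of Brownian motion, as in \cite{FLO}.

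\subsection{Notation}
We work with formal series in noncommuting letters $v_0,\dots,v_d$. The letter $v_0$ has \emph{weight} $2$ and \emph{degree} $0$. The other letters have weight $1$ and degree $1$. The map $j_m$ deletes all terms of weight greater than $m$, and the dilation $\Psi_h$ multiplies terms of weight $w$ by $h^{w/2}$. Put
\[
L=v_0+\tfrac12\sum_{i=1}^dv_i^2 .
\]
The \emph{signature} of a path $(\tau,\omega)$ in $\R\times\R^d$, started at $0$, is the series of its iterated integrals. Concatenation of paths corresponds to multiplication of signatures. The Stratonovich signature $\Sg$ of $(t,B(t))_{0\le t\le1}$ satisfies $E[\Sg]=e^L$.

Fix a basis $\{e_a\}$ of the Lie polynomials of positive degree, with $e_a$ homogeneous of weight $w_a$ and degree $n_a$. A signature, or any exponential of a Lie series, can be written uniquely as
\[
g=\exp\Big(\sum_aY_ae_a\Big)\exp(cv_0).
\]
We call $c$ the \emph{duration}. The coordinate $Y_a$ is \emph{linear}, \emph{quadratic} or \emph{high} according as $n_a=1$, $n_a=2$ or $n_a\ge3$. Let $\A$ be the ring of polynomials in the $Y_a$, graded by weight and by degree. We use two standard facts; see \cite{R} and \cite[Chapter 7]{FV}.
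\begin{itemize}
\item[(F1)] The integrals $\int_{u_1<\dots<u_n}\prod_{j}\tau(u_j)^{k_j}d\omega^{i_j}(u_j)$, of degree $n$ and weight $n+2\sum k_j$, form a linear basis of $\A$. In particular, no nonzero element of $\A$ vanishes on all smooth paths $(t,\omega(t))_{0\le t\le1}$. For $c=1$, the elements of weight at most $m$ are exactly the linear functions of $j_mg$.
\item[(F2)] (Chow's theorem.) For any finite alphabet, every exponential of a Lie series agrees up to any given word length with the signature of a piecewise linear path.
\end{itemize}
For operators we write $K\bullet K'=(KK'+K'K)/2$, and $\|K\|$ is the Hilbert--Schmidt norm. Let $(\V f)(t)=\int_0^tf$ and $(\T f)(t)=tf(t)$. Then
\begin{equation}\label{TV}
[\T,\V^k]=k\V^{k+1}.
\end{equation}

\subsection{Main results}
\begin{definition}
A \emph{Gaussian scheme of level $m$} is a finite sequence $Z_j=c_jv_0+\sum_{i=1}^dS^i_jv_i$, $j=1,\dots,M$, where the $c_j$ are real numbers and $(S^i_j)$ is a centred Gaussian vector, such that
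\begin{equation}\label{moment}
E\big[j_m(\exp(Z_1)\cdots\exp(Z_M))\big]=j_m(e^L).
\end{equation}
\end{definition}
For $d=1$ this is the class considered in \cite{NN}. For $d\ge2$ it is larger, since the covariance is unrestricted.

\begin{theorem}\label{barrier}
There is no Gaussian scheme of level $12$ when $d\ge2$, and none of level $28$ when $d=1$. This remains true if the $Z_j$ are allowed to be random Lie polynomials whose coefficients in degrees $0$, $1$ and $2$ are respectively constants, linear forms, and quadratic forms plus constants, in a finite-dimensional centred Gaussian vector.
\end{theorem}

\begin{theorem}\label{existence}
For every $d$ there is a Gaussian scheme of level $11$. For $d=1$ there is one of level $23$.
\end{theorem}

\begin{corollary}\label{cor}
Let $m=11$, or let $m=23$ and $d=1$, and take a scheme from Theorem~\ref{existence}. Let $\mathcal R(W)$ be one unit step of an explicit Runge--Kutta method of order $m$ for the vector field $W$. With $W_j$ as in \eqref{fields}, put
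\[
(Q_{(s)}f)(x)=E\big[f\big(\mathcal R(W_M)\circ\dots\circ\mathcal R(W_1)(x)\big)\big].
\]
If $f$ is smooth and bounded together with all its derivatives, then
\[
\big\|P_1f-Q_{(1/n)}^{\,n}f\big\|_\infty\le Cn^{-(m-1)/2}.
\]
\end{corollary}

\begin{remark}
Theorem~\ref{existence} gives no explicit coefficients, and $M$ may depend on $d$. For $d\ge2$ we do not claim that the covariance has the form $R_{jj'}\delta_{ii'}$. For $d=1$ the levels $24$ to $27$ remain undecided.
\end{remark}

\begin{remark}
From level $6$ on, some $c_j$ must be negative. Indeed, let $(\tau,\omega)$ be the polygon with increments $Z_j$. By \eqref{moment},
\[
0=E\int\Big(\tfrac13(\omega^1)^4-2\tau(\omega^1)^2+\tau^2\Big)d\tau=\int\big(E[(\omega^1)^2]-\tau\big)^2d\tau .
\]
If all $c_j\ge0$, then $E[(\omega^1)^2]=\tau$ on some segment with $c_j>0$. But along a segment the variance is either strictly convex or constant.
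\end{remark}

\section{Proof of Theorem~\ref{barrier}}
Suppose that \eqref{moment} holds with $m=2n$, and let $g=\exp(Z_1)\cdots\exp(Z_M)$. Then $c=1$. By (F1), every element of $\A$ of weight at most $2n$ has the same expectation at $g$ as at $\Sg$. We take the underlying Gaussian vector $\xi$ to be standard in a finite-dimensional Euclidean space $H$.

Give a polynomial $f\in L^2([0,1];\R^d)$ the weight $2\deg f+1$. Let $\mathcal J$ be the space of symmetric integral operators on $L^2([0,1];\R^d)$ whose kernel $K(t,s)$ is a polynomial on $\{s<t\}$, and give $K$ the weight $2\deg K+2$. Weights are subadditive under $(K,f)\mapsto Kf$ and under $\bullet$. The elements
\[
\int\langle f(\tau),d\omega\rangle\qquad\text{and}\qquad2\iint_{u<u'}\langle d\omega(u'),K(\tau(u'),\tau(u))\,d\omega(u)\rangle
\]
of $\A$ take at $g$ the values $\langle\hat f,\xi\rangle$ and $\langle\xi,\hat K\xi\rangle+\text{const}$. This defines a vector $\hat f\in H$ and a symmetric matrix $\hat K$. At $\Sg$ they are, up to constants, the Wiener integrals with kernels $f$ and $K$.

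Call an expression \emph{exact} if removing the hats does not change its value. The joint cumulants of linear and quadratic Gaussian forms are fixed positive multiples of
\begin{equation}\label{cumul}
\sum_\pi\tr(\hat K_{\pi(1)}\cdots\hat K_{\pi(k)})\quad(k\ge2),\qquad
\sum_\pi\langle\hat f,\hat K_{\pi(1)}\cdots\hat K_{\pi(k)}\hat f'\rangle\quad(k\ge0),
\end{equation}
where $\pi$ runs over all permutations. So these are exact when their total weight is at most $2n$.

\begin{lemma}\label{forced}
\begin{enumerate}
\item[\rm(1)] If $K$ and $f$ have total weight at most $n$, then $\hat K\hat f=\widehat{Kf}$.
\item[\rm(2)] If $K$ and $K'$ have total weight at most $n$, then $\hat K\bullet\hat K'=\widehat{K\bullet K'}$, and $\|[\hat K,\hat K']\|$ is exact.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $|\hat K\hat f-\widehat{Kf}|^2$ is a combination of the expressions \eqref{cumul}. Hence it is exact, and so it is zero.

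In (2), let $K$ have the smaller weight. The same argument, applied to $\|\hat K^2-\widehat{K^2}\|^2$, gives $\hat K^2=\widehat{K^2}$. Therefore $\tr(\hat K^2\hat K'^2)$ is a third cumulant and is exact. The fourth cumulant shows that $2\tr(\hat K^2\hat K'^2)+\tr(\hat K\hat K'\hat K\hat K')$ is exact as well. Hence both $\|[\hat K,\hat K']\|^2$ and $\|\hat K\bullet\hat K'-\widehat{K\bullet K'}\|^2$ are exact.
\end{proof}

Call an operator \emph{elementary} if its kernel is a polynomial on the whole square. We extend the hat to such operators by $f\otimes f'\mapsto\hat f\otimes\hat f'$. On symmetric ones this agrees with the previous definition, by the product rule for iterated integrals. The hat then extends linearly to sums of elementary operators and elements of $\mathcal J$, and it commutes with transposition. Assertion (1) and the identity in (2) remain true for these sums, by (1) and the exactness of $\langle\hat f,\hat f'\rangle$.

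\subsection{The case $d\ge2$}
Setting $v_3=\dots=v_d=0$, we may assume $d=2$. Here $n=6$. Let $\epsilon$ be the rotation of $\R^2$ by $\pi/2$. Let $\V_0$ and $\V_1$ be the skew parts of $\V$ and $\T\bullet\V$, from which they differ by elementary operators. For symmetric traceless $2\times2$ matrices $\sigma$, put
\[
J=\epsilon\otimes\V_0,\qquad J'=\epsilon\otimes\V_1,\qquad C_\sigma=\sigma\otimes\V_0^2 .
\]
These belong to $\mathcal J$ and have weights $2$, $4$ and $4$. The operator $\I=\epsilon\otimes1$ is not in $\mathcal J$, and we first construct a counterpart of it on $H$.

Regard $x\in\R^2$ as a constant function. Lemma~\ref{forced} gives
\[
\hat J\hat C_\sigma=-\hat C_\sigma\hat J,\qquad \hat C_\sigma\hat x=-\hat J^2\widehat{\sigma x}.
\]
Let $\Gamma_k$ be the symmetric $2\times2$ matrix of the form $\langle\hat x,\hat J^k\hat x'\rangle$. The two identities imply $\Gamma_k\sigma=(-1)^k\sigma\Gamma_k$ for $k\ge2$. Since $\epsilon$ is a product of two matrices $\sigma$, it commutes with $\Gamma_k$, and so $\Gamma_k$ is scalar. Also $\Gamma_0=1$ and $\Gamma_1=0$ by exactness.

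Consequently $\hat J^k\hat x\mapsto\hat J^k\widehat{\epsilon x}$ defines an isometry with square $-1$ on the span of these vectors. Extend it by zero on the orthogonal complement and call it $\hat\I$. It is skew and commutes with $\hat J$. A polynomial $f$ of degree at most $2$ has the form $\sum_{k\le2}J^kx_k$, so that $\hat\I\hat f=\widehat{\I f}$.

Let $a$ and $b$ be the hats of $\epsilon\otimes\V$ and $\epsilon\otimes(\T\bullet\V)$. Expanding, and using Lemma~\ref{forced}(1), we get
\begin{equation}\label{Xi}
\Xi:=[a,b]-\hat\I a^3=[\hat J,\hat J']-\hat\I\hat J^3-\hat\Phi ,
\end{equation}
where $\Phi$ is elementary of weight at most $6$. Without hats the right-hand side is zero, because $[\T\bullet\V,\V]=\V^3$. We compare the terms of $\|\Xi\|^2$ with their values without hats.
\begin{itemize}
\item $\|[\hat J,\hat J']\|^2$ and $\|\hat\Phi\|^2$ are exact.
\item $\|\hat\I\hat J^3\|^2\le\tr\hat J^6=\tr J^6=\|\I J^3\|^2$.
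\item $\tr(\hat\I\hat J^3[\hat J,\hat J'])$ is zero, with or without hats.
\item For $f\otimes f'$ of weight at most $6$, the number $\langle\hat f,\hat\I\hat J^3\hat f'\rangle=-\langle\widehat{\I f},\hat J^3\hat f'\rangle$ is exact by \eqref{cumul}. So is $\langle\hat J\hat f,\hat J'\hat f'\rangle$, since Lemma~\ref{forced}(1) applies to one of its two factors. Thus the cross terms with $\hat\Phi$ are exact.
\end{itemize}
It follows that $\Xi=0$.

Now let $x_1,x_2$ be the standard basis of $\R^2$, and put
\[
z=-\hat\I a=-\hat\I\hat J+\tfrac12(\hat x_1\otimes\hat x_1+\hat x_2\otimes\hat x_2).
\]
Then $\tr z=1$. Since $\hat\I$ commutes with $a$, so does $z$, and $z^3=\hat\I a^3=[a,b]$. Hence $\tr z^{k+3}=\tr(z^k[a,b])=0$ for all $k\ge0$. As $H$ is finite-dimensional, $z$ is nilpotent. This contradicts $\tr z=1$.

\subsection{The case $d=1$}
Here $n=14$. Let $a$ and $b$ be the hats of $\V^2$ and $\V\T\V$, which have weights $4$ and $6$, and put $z=\frac12[b,a]$. By \eqref{TV}, $\frac12[\V\T\V,\V^2]=\V^5$. Since
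\[
[a,[a,b]]=4a^2\bullet b-4a\bullet(a\bullet b),
\]
Lemma~\ref{forced} gives $[a,z]=0$. Then $\tr z^k=0$ for all $k\ge1$, so $z$ is nilpotent.

Define $x_0=\hat1$, $x_1=\hat t$ and $x_{k+2}=ax_k$. By Lemma~\ref{forced}, $zx_k=x_{k+5}$ for $k=0,1$, and hence for all $k$. So there is a largest $\nu$ with $x_\nu\ne0$. We have $\nu\ge5$ because $|x_5|$ is exact.

For $0\le p\le4$, let $y_p$ be the hat of $(1-t)^p/p!$ and put $\beta(p,j)=\langle y_p,x_j\rangle$. For $p\le2$ we have $a^Ty_p=y_{p+2}$, so that $\beta(p+2,j)=\beta(p,j+2)$. Since $a-a^T$ and $b-b^T$ are hats of elementary operators, Lemma~\ref{forced}(1) shows that $z+z^T$ is the hat of $\V^5+(\V^5)^T$. The kernel of this operator is $(t-s)^4/24$. Therefore
\begin{equation}\label{parity}
\langle x_{j+5},x_k\rangle+\langle x_j,x_{k+5}\rangle=\sum_{p+q=4}(-1)^p\beta(p,j)\beta(q,k)\qquad(j,k\ge0).
\end{equation}
The left-hand side is zero for $j+k>2\nu-5$ and nonzero at $(j,k)=(\nu-5,\nu)$.

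Let $\delta$ be the largest value of $p+j$ with $\beta(p,j)\ne0$, attained at $p=p_0$. Then $\delta\ge4$, because $\beta(4,0)>0$. The right-hand side of \eqref{parity} is zero for $j+k>2\delta-4$. At $(j,k)=(\delta-p_0,\delta-4+p_0)$ it equals $\pm\beta(p_0,\delta-p_0)^2\ne0$. Hence $2\nu-5=2\delta-4$, which is impossible. This completes the proof of Theorem~\ref{barrier}.

\section{Construction of the random variables $Z_1,\dots,Z_M$}
Put $r=10$ if $d\ge2$, and $r=22$ if $d=1$. Terms of odd weight vanish on both sides of \eqref{moment}, so it is enough to reach level $r$. We first treat the linear and quadratic coordinates, imposing identities of the kind found in Lemma~\ref{forced}. We then show that the high coordinates cause no further obstruction.

\subsection{Cancellation of errors by concatenation}
Let $\n=\bigoplus_{w\ge3}\n_w$ be a finite-dimensional graded Lie algebra, with a derivation $[L,\cdot]$ that raises weights by $2$. The elements of the associated semidirect product group have the form $x=e^De^{cL}$. We call $D$ the \emph{defect} and $c$ the duration of $x$.

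Let $\mathcal S$ be a subsemigroup which contains $1$ and is invariant under dilations. Assume that its durations are nonnegative and not all zero. Note that
\begin{equation}\label{trotter}
(\Psi_{t/(cn)}x)^n\to e^{tL}\quad(n\to\infty)\qquad\text{if $x$ has duration $c>0$.}
\end{equation}
We say that $\mathcal S$ is \emph{complete below $m$} if every $D\in\n$ agrees in weights less than $m$ with the defect of some $x\in\mathcal S$, and $x$ can be kept bounded when $D$ is bounded.

\begin{lemma}\label{dual}
Either every $D\in\n$ is the defect of an element of $\mathcal S$ of positive duration, or there are $m$ and a nonzero functional $\Lambda$ on $\n$, supported in weight $m$, such that $\mathcal S$ is complete below $m$ and the following hold.
\begin{enumerate}
\item[\rm(a)] $\Lambda([L,\n])=0$.
\item[\rm(b)] Let $\mathfrak j$ be a graded subalgebra with $[L,\mathfrak j]\subset\mathfrak j$ and $\Lambda([\mathfrak j,\mathfrak j])=0$. Then $\Lambda(D)\ge0$ for every defect $D\in\mathfrak j+\n_{\ge m}$ of an element of $\mathcal S$.
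\item[\rm(c)] $\Lambda(D)\ge-C|D|^2$ for the elements of $\mathcal S$ with $c=1$ and $|D|\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\mathcal S$ is complete below $m$, as it is for $m=3$. Consider the defects that vanish in weights less than $m$. By multiplication and dilation, their components of weight $m$ form a convex cone. If this cone is $\n_m$, then $\mathcal S$ is complete below $m+1$. If that happens for every $m$, every $D$ is a defect. Starting from any element of positive duration and correcting its defect, we obtain the first alternative.

Otherwise, at some $m$ there is a nonzero $\Lambda$ which is nonnegative on the cone. We discard all weights greater than $m$.

(a) There is an element of positive duration with defect in $\n_m$. By \eqref{trotter}, $e^{tL}$ is a limit of such elements. Given $D\in\n_{m-2}$, choose $x_\pm\in\mathcal S$ with defects $\pm D$ modulo $\n_m$. The defect of $x_+e^{tL}x_-$ is $-t[L,D]$ plus a fixed element of $\n_m$. Letting $t\to\infty$ gives $\Lambda([L,D])\le0$, and the same holds for $-D$.

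(b) By (a), the value of $\Lambda$ on the defect is additive on elements whose defects lie in $\mathfrak j+\n_m$. Let $x$ be such an element, and let the lowest component $D_w$ of its defect have weight $w<m$. Choose $y\in\mathcal S$ with defect $-D_w$ modulo $\n_m$, and multiply $x$ by $(\Psi_hy)^n$, where $nh^{w/2}=1$. This removes $D_w$. It changes $\Lambda$ by $O(nh^{m/2})$, which tends to $0$ as $n\to\infty$. After finitely many such steps the defect lies in the cone.

(c) Let $x=e^De^L$, and let $D'$ be the part of $-e^{-\operatorname{ad}L}D$ of weight at most $m/2$. For $h=|D|^{4/m}$ the element $\Psi_{1/h}D'$ is bounded. So there is $y\in\mathcal S$ whose defect is $D'$ plus an element of $\n_m$ of size $O(h^{m/2})=O(|D|^2)$. The defect of $xy$ lies in $\mathfrak j=\n_{>m/2}$. By (a), its value under $\Lambda$ is $\Lambda(D)+O(|D|^2)$. Now apply (b).
\end{proof}

\subsection{The linear and quadratic coordinates}
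Let $\mathcal K$ be the space of operators $(Kf)(t)=\int_0^tK(t,s)f(s)\,ds$ with a scalar polynomial kernel of weight $2\deg K+2\le r$. If $d=1$, we also require $K(s,t)=-K(t,s)$. The part of $\mathcal K$ of weight at most $r/2$ has the basis
\[
\begin{array}{ll}
K_0=\V,\quad K_1=\T\bullet\V,\quad K_0^2&\quad(d\ge2),\\[2pt]
K_j=\V\T^j\V\ \ (0\le j\le3),\quad K_0^2,\quad K_0\bullet K_1&\quad(d=1).
\end{array}
\]
Complete it to a basis of $\mathcal K$ by homogeneous kernels with $K(s,t)=\varepsilon_KK(t,s)$, $\varepsilon_K=\pm1$. The $K_j$ and these added elements are the \emph{generators}.

Below, $W$ denotes a formal noncommutative polynomial of weight at most $r$ in the generators, and also the operator that it represents. Through the basis, every element of $\mathcal K$ is such a polynomial. Let $W\mapsto W^\dagger$ be the anti-automorphism with $K^\dagger=-\varepsilon_KK$ on generators. Let $W\mapsto W^c$ be the automorphism which replaces each generator $K(t,s)$ by $K(t+c,s+c)$. It acts as translation on all of $\mathcal K$, because $K_0^c=K_0$ and $K_1^c=K_1+cK_0$.

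\begin{definition}
A \emph{datum} $x=(c,H,l,\rho)$ consists of a duration $c\ge0$, a finite-dimensional Euclidean space $H$, a linear map $l$ from the polynomials of degree at most $2r$ to $H$, and an endomorphism $\rho(K)$ of $H$ for each generator $K$, such that
\begin{equation}\label{datum}
\begin{gathered}
\langle l(f),l(f')\rangle=\int_0^cff',\qquad \rho(K)l(f)=l(Kf)\quad\text{if }\deg f+\deg K<2r,\\
\rho(K)+\varepsilon_K\rho(K)^T=(l\otimes l)(K).
\end{gathered}
\end{equation}
Here $(l\otimes l)(t^is^j)=l(t^i)l(t^j)^T$. We extend $\rho$ multiplicatively. For $W$ without constant term we put
\[
\theta_x(W)=\tr\rho(W)-\tfrac12\int_0^cW(t,t)\,dt .
\]
\end{definition}

Two rules follow from \eqref{datum} by induction on the length of words.
\begin{itemize}
\item[(R1)] For $\deg f\le r$ we have $\rho(W)l(f)=l(Wf)$ and $\rho(W)^Tl(f)=l(W^Tf)$, where $W^T$ is the adjoint on $L^2[0,c]$.
\item[(R2)] $\rho(W)^T-\rho(W^\dagger)$ is the image under $l\otimes l$ of the polynomial kernel of $W^T-W^\dagger$.
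\end{itemize}
If $c=0$, then $l=0$ and the $\rho(K)$ are arbitrary symmetric or skew matrices, according to $\varepsilon_K$. For such matrices of unrestricted size, $\rho(W)$ vanishes identically only if $W=0$. Moreover, $\tr\rho(W)$ vanishes identically only if $W$ is a sum of commutators and of differences $W'-W'^\dagger$; see \cite{P}.

The \emph{product} $x*y$ of two data has duration $c_x+c_y$ and space $H_x\oplus H_y$. Writing $l_y'(f)=l_y(f(c_x+\cdot))$, we set
\[
l=l_x\oplus l_y',\qquad
\rho(W)=\begin{pmatrix}\rho_x(W)&0\\(l'_y\otimes l_x)(W)&\rho_y(W^{c_x})\end{pmatrix}.
\]
By (R1) this formula is multiplicative in $W$. Splitting the integrals at $c_x$ gives \eqref{datum}. Also
\begin{equation}\label{additive}
\theta_{x*y}(W)=\theta_x(W)+\theta_y(W^{c_x}).
\end{equation}
Dilations act on data by multiplying each quantity of weight $w$ by $h^{w/2}$.

Data of duration $1$ exist. Let $H$ be the space of polynomials of degree at most $n$ in $L^2[0,1]$, with $n\ge2r$. Let $l$ be the inclusion, and let $\rho(K)$ be the compression of the generator $K$ to $H$. We may add to $\rho(K_0)$ any matrix $\Delta$ which vanishes on the polynomials of degree at most $2r$ and satisfies $\Delta^T=-\varepsilon_{K_0}\Delta$.

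\begin{proposition}\label{quad}
For every datum $x$ there is a datum $y$ of positive duration with $\theta_{x*y}=0$.
\end{proposition}
\begin{proof}
Let $\n$ be the span of all $\theta_x$, regarded as an abelian Lie algebra. It is graded, and it is invariant under translation by \eqref{additive}. By \eqref{datum} it has no component of weight $2$. We apply Lemma~\ref{dual} to the pairs $(\theta_x,c_x)$. It suffices to exclude the second alternative.

That alternative gives a homogeneous $W$ of weight $m\le r$ such that $\theta_x(W)$ is nonnegative for all $x$, is not identically zero, and equals $\theta_x(W^t)$ for all $t$.

We may change $W$ by commutators and by differences $W'-W'^\dagger$ of weight $m$. On commutators $\theta_x$ is zero. On such a difference, (R2) shows that $\theta_x$ depends only on $c$, and so it is zero by \eqref{trotter}. Hence it is enough to determine $\varphi=\tr\rho(W)$ on data of duration $0$. This is a nonzero, nonnegative, translation invariant polynomial in unconstrained symmetric or skew matrices.

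It is affine in the generators of weight greater than $m/2$, and therefore independent of them. Multiplying each generator of weight $w$ by $(-1)^{w/2}$ shows that $4$ divides $m$.

Let $d\ge2$. Then $m$ is $4$ or $8$, and the possible words are $K_0^2$, $K_0^4$, $K_0^2K_1$ and $K_1^2$. The third has trace zero on skew matrices. The fourth is excluded by translation invariance.

Let $d=1$. Multiply all generators by one real number. This shows that the shortest and the longest words in $\varphi$ have even length, necessarily $2$ or $4$, and that the shortest part is nonnegative. Translation preserves the length of words in $K_0,\dots,K_3$. A part of length $2$ is a nonnegative combination of the $\tr(K_iK_j)$ with $i+j$ fixed, so it is a multiple of one $\tr K_i^2$. Invariance then forces $i=0$ and $m=8$. If there is no such part, all words have length $4$. For $m=16$ the only word is $K_0^4$. For $m=20$ the words are $K_0^3K_2$, $K_0^2K_1^2$ and $K_0K_1K_0K_1$. Here $\varphi$ is affine in $K_2$, so the first word is absent, and invariance gives the other two opposite coefficients.

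So we may assume that $W$ is a nonzero multiple of $K_0^2$, of $K_0^4$, or, when $d=1$, of $[K_0,K_1]^2$. Evaluate $\theta(W)$ on the compressed data above, with perturbation $s\Delta$, and let $n\to\infty$. The compressions converge in Hilbert--Schmidt norm, and products of Volterra operators have trace zero. By \eqref{TV} the limit is
\[
\gamma s\tr(\Delta\V^k)+O(s^2),\qquad\gamma\ne0,
\]
where $k\in\{1,3\}$ for $d\ge2$ and $k\in\{2,6,8\}$ for $d=1$. The operator $\V^k$ has infinite rank, and up to finite rank it has the same symmetry as $\Delta$. So $\Delta$ can be chosen with $\tr(\Delta\V^k)\ne0$. Then $\theta(W)$ takes negative values, a contradiction.
\end{proof}

\subsection{A semigroup of Gaussian paths}
A \emph{Gaussian path} is a piecewise smooth path $(\tau,\omega)$ in which $\tau$ is deterministic, not necessarily monotone, and $\omega$ depends linearly on $\xi=(\xi^1,\dots,\xi^d)$. The $\xi^i$ are independent standard Gaussian vectors in a finite-dimensional space $H$.

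\begin{lemma}\label{chow}
Prescribe $c\in\R$ and, for finitely many $a$, a homogeneous polynomial $y_a(\xi)$ of degree $n_a$. There is a piecewise linear Gaussian path of duration $c$ with $Y_a=y_a(\xi)$ for these $a$.
\end{lemma}
\begin{proof}
Let $\xi_\alpha$ be the scalar components of $\xi$. Introduce letters $v_{i\alpha}$ and the substitution $v_{i\alpha}\mapsto\xi_\alpha v_i$. By homogeneity, $\sum y_a(\xi)e_a$ is the image of a deterministic Lie polynomial $y$ in $v_0$ and the $v_{i\alpha}$. Apply (F2) to $e^ye^{cv_0}$ and substitute.
\end{proof}

Let $p$ be an $\R^d$-valued polynomial with $p(0)=0$. If $g$ is the signature of $(\tau,\omega)$, write $g\boxplus p$ for the signature of $(\tau,\omega+p(\tau))$. By (F1), this operation acts on $\A[c]$ as the exponential of a derivation which is linear in $p$ and lowers the degree by one. When $p$ is a monomial of degree $k+1$, the derivation raises the weight by $2k+1$, where $c$ has weight $2$.

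If $g$ has duration $0$, then $(gg')\boxplus p=(g\boxplus p)(g'\boxplus p)$. So $\boxplus\,p$ induces an automorphism of the Lie algebra spanned by the $e_a$, and
\begin{equation}\label{dress}
e_a\boxplus p=e_a+\sum_{w_b<w_a,\ n_b>n_a}q_{ab}(p)\,e_b,
\end{equation}
with $q_{ab}$ homogeneous of degree $n_b-n_a$ in $p$.

Call a Gaussian path \emph{admissible} if, at every parameter value $u$,
\begin{equation}\label{adm}
E\Big[\omega^i(u)\int\tau^kd\omega^{i'}\Big]=\delta_{ii'}\frac{\tau(u)^{k+1}}{k+1},\qquad0\le k\le r.
\end{equation}
For $c>0$, let $p$ be the random polynomial of degree at most $r+1$ with $p(0)=0$ and $\int_0^ct^kdp=\int\tau^kd\omega$ for $k\le r$. Then \eqref{adm} says that $p$ has the same law as for Brownian motion, and that $\omega^\circ=\omega-p(\tau)$ is independent of $p$. We write $g^\circ=g\boxplus(-p)$.

Condition \eqref{adm} also says that shifting $\xi$ in the direction of a linear coordinate shifts $\omega$ by a monomial in $\tau$. This gives a third rule.
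\begin{itemize}
\item[(R3)] Let $Y$ be a linear coordinate of weight at most $r$, and let $R\in\A$. For $c=1$, the derivative of $R(g)$ in the direction of $Y$ is $(\partial_YR)(g)$, where $\partial_YR\in\A$ does not depend on the admissible path. The map $\partial_Y$ lowers the degree by one and raises the weight by at most the weight of $Y$. Gaussian integration by parts gives $E[YR]=E[\partial_YR]$.
\end{itemize}

A path \emph{carries} a datum of the same duration if, for $\deg f\le2r$ and $K\in\mathcal K$,
\begin{equation}\label{carry}
\int f(\tau)\,d\omega^i=\langle l(f),\xi^i\rangle,\qquad
\iint_{u<u'}K(\tau(u'),\tau(u))\,d\omega^{i'}(u)\,d\omega^i(u')=\langle\xi^i,\rho(K)\xi^{i'}\rangle .
\end{equation}
Every datum with $c>0$ is carried by an admissible path. To see this, let $H_0$ be the image under $l$ of the polynomials of degree at most $r$, and define $p$ from the components of $\xi$ in $H_0$. Restrict the right-hand sides of \eqref{carry} to $H_0^\perp$. By (R2) they obey the product rule for iterated integrals, so they prescribe linear and quadratic coordinates. Choose $\omega^\circ$ by Lemma~\ref{chow} with these coordinates, and with all other coordinates zero up to a sufficiently large weight. By (R1), $\omega=\omega^\circ+p(\tau)$ satisfies \eqref{carry}.

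Let $\Sigma$ consist of the constant path and the admissible paths of positive duration which carry a datum with $\theta=0$. We denote its members by their signatures. By Proposition~\ref{quad}, $\Sigma$ has members of positive duration. It is closed under dilations and under concatenation of independent paths.

From now on expected signatures are truncated at weight $r$. Let $\n$ be the span of the series $E[g]e^{-cL}-1$, $g\in\Sigma$. It is graded, and by \eqref{adm} and \eqref{carry} its weights are even and at least $4$. By \eqref{trotter}, $e^{tL}$ is a limit of expected signatures from $\Sigma$. It follows that $\n$ is stable under conjugation by $e^{tL}$, and then under products. It also follows that $\n$ is already spanned by the paths with $c=1$.

We apply Lemma~\ref{dual} to $\{E[g]:g\in\Sigma\}$. In the first alternative, some $g\in\Sigma$ has $E[g]=e^L$ after a dilation. Lemma~\ref{chow} replaces it by a piecewise linear Gaussian path, whose increments are the required $Z_1,\dots,Z_M$.

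\emph{In the rest of this section we assume the second alternative, with weight $m\le r$ and functional $\Lambda$, and derive a contradiction.}

Extend $\Lambda$ to a functional on all series, supported in weight $m$. For $c=1$, the function $\Lambda(ge^{-L})$ belongs to $\A$. Using (R3) repeatedly, we remove its linear coordinates. This gives $F\in\A$ of weight at most $m$, whose monomials have even degree and contain no linear coordinate, such that
\begin{equation}\label{F}
\Lambda(E[g]e^{-L})=E[F(g)]\qquad(g\in\Sigma,\ c=1).
\end{equation}
The \emph{height} of a monomial is the total degree of its high factors. The height of a polynomial is the largest height of its monomials. Put $\nabla_aR(g)=\frac d{ds}R(e^{se_a}g)|_{s=0}$. By the Baker--Campbell--Hausdorff formula,
\begin{equation}\label{nabla}
\nabla_a=\frac\partial{\partial Y_a}+\sum_{n_b>n_a}R_{ab}\frac\partial{\partial Y_b},\qquad R_{ab}\in\A\text{ homogeneous of degree }n_b-n_a .
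\end{equation}
For high $a$, therefore, $\nabla_a$ lowers the degree by $n_a$ and the height by at least $n_a$.

In the associative algebra generated by the $e_a$, let $I$ be the ideal generated by the high ones. View $F$ as a linear functional by (F1), and replace the extension of $\Lambda$ by the weight $m$ part of $x\mapsto F(xe^L)$. By \eqref{F} this does not change $\Lambda$ on $\n$. We gain that
\begin{equation}\label{ideal}
\Lambda(I^k)=0\quad\text{if the height of $F$ is less than $3k$.}
\end{equation}

\begin{lemma}\label{summand}
Let $x$ be a datum of duration $0$. There are $h>0$ and $g\in\Sigma$ with $c=1$ such that $E[g]=e^L$ in weights less than $m$, and $g$ carries a datum of the form $\Psi_hx*y$. Moreover $j_rg$ depends on the Gaussian variables of $x$ only through the quadratic forms of $x$.
\end{lemma}
\begin{proof}
Apply Proposition~\ref{quad}, and realize the product by the admissible path constructed above. By completeness below $m$, we can append a member of $\Sigma$ that cancels the defect in weights less than $m$. Then dilate.
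\end{proof}

\subsection{Variations of the high coordinates}
Let $p$ and $\Sg^\circ$ be defined for Brownian motion on $[0,1]$ as above. Let $\mathcal G_k$ be the space of integrals $\int\langle f,dB\rangle$ with $f$ orthogonal to the polynomials of degree at most $k$. Let $\eta_1,\eta_2,\dots$ be further independent standard Gaussian variables.

A \emph{variation} is a sum $U=\sum U_ae_a$ over high $a$ with $w_a\le r$. Here $U_a$ is a polynomial in elements of $\mathcal G_r$ and the $\eta_i$, of degree at most $n_a$ and with the parity of $n_a$. Put
\[
\Sg_U=(e^U\Sg^\circ)\boxplus p=e^{U\boxplus p}\,\Sg .
\]

The expectation $E[\Sg_U]$ is a limit of expected signatures from $\Sigma$ with $c=1$. To prove this, we make two approximations. By density, we may assume that only polynomial integrands $f$ occur in $U$. We may also assume that each $U_a$ is homogeneous of degree $n_a$, since an average of many squares of new Gaussian variables is close to $1$. Now take $g_n\in\Sigma$ with $E[g_n]\to e^L$ in every weight, as in \eqref{trotter}, and form $U$ from the integrals along $g_n$. Lemma~\ref{chow} gives a loop with signature $e^U$ up to a large weight, which we put in front of $g_n^\circ$. The path $(e^Ug_n^\circ)\boxplus p$ is admissible and carries the same datum, extended by zero. So it belongs to $\Sigma$, and its expected signature tends to $E[\Sg_U]$.

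Define $F^\circ\in\A$ by $F^\circ(g)=E[F(g\boxplus p)]$ for deterministic $g$. Each monomial of $F$ contributes itself, together with terms of lower degree and no greater height. By Lemma~\ref{dual}(c) and \eqref{F}, for small $s$,
\begin{equation}\label{local}
\Lambda(E[\Sg_{sU}]e^{-L})=E[F^\circ(e^{sU}\Sg^\circ)]\ge-C\,\big|E[\Sg_{sU}]-e^L\big|^2 .
\end{equation}
Let $F_{a_1\dots a_j}$ be the symmetrization of $\nabla_{a_1}\cdots\nabla_{a_j}F^\circ$. Call $R\in\A$ \emph{$k$-null} if, for some $r'\ge r$, we have $E[R(\Sg^\circ)q]=0$ for all polynomials $q$ of degree at most $k$ in elements of $\mathcal G_{r'}$.

\begin{lemma}\label{tests}
Let $a,b,b'$ be high indices of weight at most $r$.
\begin{enumerate}
\item[\rm(1)] $F_a$ is $n_a$-null.
\item[\rm(2)] If $w_a<m/2$, then $F_{ab}$ is $(n_a+n_b-4)$-null. If also $n_a=n_b=3$, it is $4$-null.
\item[\rm(3)] If $w_a,w_b,w_{b'}<m/2$, then $F_{abb'}$ is $(n_a+n_b+n_{b'}-6)$-null.
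\end{enumerate}
\end{lemma}
\begin{proof}
In each case it suffices to test monomials $q$ of the largest allowed degree. Those of the opposite parity give zero by symmetry, and those of lower degree are limits, as above.

Assertion (1) is the term of order $s$ in \eqref{local}. For the next order, put
\[
\mathcal H(U,U')=\sum_{a,b}E[U_aU'_b\,F_{ab}(\Sg^\circ)],\qquad\ell(U)=E[(U\boxplus p)\,\Sg].
\]
By \eqref{local}, $\mathcal H(U,U)+C'|\ell(U)|^2\ge0$ for some $C'$. Call $U$ \emph{neutral} if $\mathcal H(U,U)=0$ and $\ell(U)=0$. By the Cauchy--Schwarz inequality, the neutral variations form a linear space which is $\mathcal H$-orthogonal to all variations. Note that $\ell(U)=0$ whenever $E[U\mid B]=0$.

We claim that if $w_a<m/2$, then
\begin{equation}\label{iso}
E[q^2F_{aa}(\Sg^\circ)]=0\quad\text{for all polynomials $q$ in $\mathcal G_r$ with }\deg q\le n_a-2 .
\end{equation}
Take $U=\eta qe_a$, where $\eta$ is $\eta_1$ or $\eta_1\eta_2$ as parity requires. This shows that the form $E[q^2F_{aa}(\Sg^\circ)]$ is nonnegative for $\deg q\le n_a-1$. Suppose that it vanishes in degrees up to some $j\le n_a-3$. By Cauchy--Schwarz, $F_{aa}(\Sg^\circ)$ is then orthogonal to all polynomials of degree at most $j+n_a-1$. Since $j+n_a-1\ge2(j+1)$, the form vanishes in degree $j+1$ too. It remains to prove \eqref{iso} for $q=1$.

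We use induction on $w_a$. Let $\tilde p$ be defined like $p$, but from the Brownian path on $[0,\frac12]$. Both $p(t)$ and $\tilde p(t)$ satisfy \eqref{adm}, so the coefficients of $\tilde p-p$ lie in $\mathcal G_r$. Thus $\tilde U=\eta\,e_a\boxplus(\tilde p-p)$ is a variation. By \eqref{dress} and the induction hypothesis, $\tilde U-\eta e_a$ is neutral. Hence
\begin{align*}
\mathcal H(\eta e_a,\eta e_a)=\mathcal H(\tilde U,\tilde U)
&=\Lambda\big(E[(e_a\boxplus\tilde p)^2\,\Sg]\,e^{-L}\big)\\
&=2^{w_a-m/2}\Lambda\big(E[(e_a\boxplus p)^2\,\Sg]\,e^{-L}\big)=2^{w_a-m/2}\,\mathcal H(\eta e_a,\eta e_a).
\end{align*}
In passing to the second line we integrated out the path on $[\frac12,1]$, and then used Brownian scaling and the homogeneity of $\Lambda$. Since $w_a\ne m/2$, the value is zero. This proves \eqref{iso}.

By \eqref{iso}, $\eta_1\eta_2qe_a$ is neutral for every monomial $q$ of degree $n_a-2$. Pairing it with $\eta_1\eta_2q'e_b$ gives the first part of (2). Next let $n_a=3$ and $q\in\mathcal G_{r'}$. The first chaos of each coefficient of $(e_a\boxplus p)\Sg$ has a polynomial kernel, so $\ell(qe_a)=0$ for large $r'$. Thus $qe_a$ is neutral. Pairing it with $q'e_b$, where $q'$ is cubic, gives the second part.

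For (3), take $U=\eta_2\eta_3qe_a+\eta_1\eta_3q'e_b+\eta_1\eta_2q''e_{b'}$, with monomials of degrees $n_a-2$, $n_b-2$ and $n_{b'}-2$. This variation is neutral. So the left-hand side of \eqref{local} is $O(s^3)$, while the right-hand side is $O(s^4)$. The coefficient of $s^3$ must vanish, and it equals $E[qq'q''F_{abb'}(\Sg^\circ)]$.
\end{proof}

Since $\Lambda\ne0$ on $\n$, we have $F\ne0$. Among the monomials of $F$ of largest height $\kappa$, consider those of largest degree $\nu$. Let $\mu$ be one of these with the fewest factors.

\begin{lemma}\label{leading}
Let $Y_{a_1}\cdots Y_{a_j}$ be a product of high coordinates, of degree $n$, which divides $\mu$. Then $F_{a_1\dots a_j}$ is not $(\nu-n)$-null.
\end{lemma}
\begin{proof}
Put $k=\nu-n$ and $\mu'=\mu/(Y_{a_1}\cdots Y_{a_j})$. The polynomial $F_{a_1\dots a_j}$ has height at most $\kappa-n$, and its monomials of that height have degree at most $k$. It contains $\mu'$, because only the first term of \eqref{nabla} reduces the number of factors. Define $R\in\A$ by $R(g)=F_{a_1\dots a_j}(g^\circ)$. The coefficients of $p$ are linear coordinates, so $R$ has the same three properties.

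We next observe that the chaos projections act on $\A$ without increasing the height. At $\Sg$, an integral of degree $i$ from (F1) is the $i$-fold It\^o integral with the same kernel, plus an element of $\A$ of degree at most $i-2$. So the number operator $\mathcal N$ acts on $\A$. It is a second order differential operator in the $Y_a$. Its first order coefficients $\mathcal NY_a$ have degree at most $n_a$. Its second order coefficients are multiples of $\mathcal N(Y_aY_b)-Y_a\mathcal NY_b-Y_b\mathcal NY_a$, of degree at most $n_a+n_b-2$. Hence $\mathcal N$ does not increase the height. The same holds for the projections, which are polynomials in $\mathcal N$ in each bounded degree.

Let $G$ be the degree $k$ part of the projection of $R$ on the $k$-th chaos. By what precedes, $G$ contains $\mu'$. On a smooth path, $G$ is the kernel of that projection evaluated at $\dot\omega^{\otimes k}$. Suppose that $F_{a_1\dots a_j}$ is $k$-null. Then $G$ vanishes whenever $\dot\omega$ is orthogonal to the polynomials of degree at most $r'$. Let $\bar p$ be defined like $p$, with $r'$ in place of $r$. By (F1), $G(g\boxplus(-\bar p))$ is the zero polynomial. But it differs from $G$ only by monomials containing a linear coordinate, so it contains $\mu'$. This is a contradiction.
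\end{proof}

\begin{proposition}\label{height}
The height of $F$ is at most $4$.
\end{proposition}
\begin{proof}
The height $\kappa$ is even, so suppose that $\kappa\ge6$. Let $n_1\ge n_2\ge\cdots$ be the degrees of the factors of $\mu$. They are at least $2$, their sum is even, and
\[
\sum_i(n_i+2)\le22 .
\]
Indeed, $n_a+2\le2w_a$ for every nonlinear coordinate. For $d=1$ we even have $n_a+2\le w_a$, because $e_a$ must contain $v_0$. In each of the following cases, Lemma~\ref{tests} contradicts Lemma~\ref{leading}.
\begin{itemize}
\item \emph{There are at most two factors, or only one high factor.} In the latter case $n_1\ge6$, and there are at most three quadratic factors. In both cases $\nu-n_1\le n_1$, and (1) applies.
\item \emph{There are three factors, at least two of them high.} One of the first two has weight less than $m/2$. Also $n_3\le n_1+n_2-4$, since the degrees $(3,3,3)$ have odd sum. So (2) applies.
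\item \emph{There are two high and two quadratic factors.} Either $n_1+n_2\ge8$ or $n_1=n_2=3$, and again (2) applies.
\item \emph{There are four factors, at least three of them high.} Then $\nu\ge12$, so $d=1$. Each factor has weight at most $m-14<m/2$, and $n_4\le n_1+n_2+n_3-6$. So (3) applies.
\end{itemize}
Only the degrees $(3,3,2,2,2)$ remain. Then $d=1$, $m=22$ and $\mu=Y_b^2Y_a^3$, where $Y_a$ is quadratic of weight $4$ and $Y_b$ is cubic of weight $5$. Here $\Lambda(I^3)=0$ by \eqref{ideal}. The polynomial $\nabla_b^2F$ has height $0$ and degree $6$, and it contains $Y_a^3$. So $\nabla_a^3\nabla_b^2F$ is a nonzero constant, which means that
\begin{equation}\label{last}
\Lambda(e_b^2e_a^3)\ne0 .
\end{equation}

Take the datum of duration $0$ on $\R^3$ with $\rho(K_0)=\operatorname{diag}(\alpha_1,\alpha_2,\alpha_3)$ and all other generators zero. Call its Gaussian variables $\zeta_1,\zeta_2,\zeta_3$. Let $g$ be given by Lemma~\ref{summand}, whose dilation only replaces $\alpha$ by a positive multiple. Then $j_rg$ is even in each $\zeta_i$. Modulo $I$ we have $g=\exp(\sum\zeta_i^2y_i)\,g_0$ with $g_0$ independent of $\zeta$. Here $y_i=\gamma\alpha_ie_a+\alpha_i^2y'$, where $\gamma\ne0$ and $y'$ is a fixed Lie polynomial of weight $8$.

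Since $e_b\boxplus p=e_b$, the path $g_s=\exp(s\zeta_1\zeta_2\zeta_3e_b)\,g$ belongs to $\Sigma$. Weighting the law by $\zeta_i^2$ adds to $\zeta_i^2$ an independent chi-square variable $\chi_i$ with two degrees of freedom. So, modulo $I^3$,
\[
E[g_s]=\Big(1+\tfrac{s^2}2\,e_b^2\,E\big[e^{\sum\chi_iy_i}\big]\Big)E[g].
\]
Apply Lemma~\ref{dual}(b) with $\mathfrak j=\n\cap I^2$, and let $s\to\infty$. We obtain $\Lambda(e_b^2E[e^{\sum\chi_iy_i}])\ge0$. Since $\Lambda$ is supported in weight $22$, this expression is a cubic form in $\alpha$. Being nonnegative, it is zero. But its coefficient of $\alpha_1\alpha_2\alpha_3$ is $8\gamma^3\Lambda(e_b^2e_a^3)$, which contradicts \eqref{last}.
\end{proof}

\subsection{Proof of Theorem~\ref{existence}}
By Proposition~\ref{height},
\[
F=R_0+\sum_{n_a=4}Y_aR_a,
\]
where $R_0$ and the $R_a$ are polynomials in the quadratic coordinates. We show that $E[F(g)]$ has the same value for all $g\in\Sigma$ with $c=1$. Call a quantity \emph{universal} if it does not depend on such $g$. The traces $\tr\rho(W)$ of nonempty words are universal, since $\theta=0$.

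Consider the quadratic forms $\langle z^i,\rho(W)z^{i'}\rangle$ in $z\in H^d$, where $W$ is a word, possibly empty. On data of duration $0$, their only linear relations come from $\langle z^i,\rho(W)z^{i'}\rangle=\langle z^{i'},\rho(W^\dagger)z^i\rangle$. Choose among them a basis $\{\psi_\alpha\}$ modulo these relations. By (R2), on $\Sigma$ the same relations hold up to universal combinations of products of two linear coordinates.

Since $Y_a$ is a homogeneous quartic polynomial in $\xi$, we have
\[
E[Y_aR_a]=G_a(\partial_\xi)Y_a,\qquad\text{where}\quad G_a(z)=\tfrac1{24}E\big[R_a\langle\xi,z\rangle^4\big].
\]
In Wick's formula, closed chains give traces, and open chains give the forms just described. By (R1) and (R2), $E[R_0]$ is therefore universal, and $G_a$ is a universal polynomial in the $\psi_\alpha(z)$ and the linear coordinates evaluated at $z$. None of these steps increases the total weight.

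A term of $G_a$ which contains a linear coordinate contains two of them. By (R3), the corresponding two derivatives turn $Y_a$ into a universal element of $\A$ of degree $2$. The remaining derivatives then give traces and inner products of vectors $l(f)$, which are universal. Hence
\begin{equation}\label{affine}
E[F(g)]=\text{const}+\sum_aG_a^0(\partial_\xi)Y_a,
\end{equation}
where $G_a^0$ is a universal polynomial in the $\psi_\alpha$ alone.

Suppose that some $G_a^0$ is not the zero polynomial. There is a datum of duration $0$ on which the $\psi_\alpha$ are linearly independent. On a direct sum $x$ of sufficiently many copies they are algebraically independent, since the sums of their values then fill an open set. Take $g$ from Lemma~\ref{summand}, and let $q$ be the restriction of $G_a^0$ to the variables of $\Psi_hx$. Then $q\ne0$ and $G_a^0(\partial_\xi)q>0$.

The path $g_s=\exp(sq(\xi)\,e_a\boxplus p)\,g$ belongs to $\Sigma$. Among its coordinates of degree at most $4$, only $Y_a$ has changed, namely by $sq(\xi)$. By \eqref{affine}, $E[F(g_s)]$ is a nonconstant affine function of $s$. On the other hand, $\Lambda(I^2)=0$ by \eqref{ideal}. So Lemma~\ref{dual}(b), with $\mathfrak j=\n\cap I$, gives $E[F(g_s)]\ge0$ for all real $s$. This is impossible.

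Thus all $G_a^0$ vanish, and $E[F(g)]$ is constant. By \eqref{trotter} and \eqref{F}, the constant is $\Lambda(1)=0$. Then $\Lambda$ vanishes on $\n$, contrary to its choice. The second alternative of Lemma~\ref{dual} is excluded, and Theorem~\ref{existence} is proved.

\section{The Runge--Kutta method and Corollary~\ref{cor}}
It is shown in \cite[Section 4]{NN} that an explicit Runge--Kutta method of order $m$ satisfies
\[
\sup_x|\mathcal R(W)(x)-\exp(W)(x)|\le C\|W\|_{C^{m+1}}^{m+1}
\]
for vector fields $W$ that are bounded with all their derivatives. The flow $\exp(W)$ has Lipschitz constant at most $\exp\|W\|_{C^1}$, and Gaussian variables have exponential moments. So replacing the $M$ Runge--Kutta steps by exact flows changes $Q_{(s)}f$ by $O(s^{(m+1)/2})$, uniformly in $x$.

For exact flows, Taylor's formula and \eqref{moment} show that the expansions of $Q_{(s)}f$ and $P_sf$ agree up to weight $m$. Therefore
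\[
\|P_sf-Q_{(s)}f\|_\infty\le Cs^{(m+1)/2}\|f\|_{C^{m+1}},\qquad0<s\le1 .
\]
The norms $\|P_tf\|_{C^{m+1}}$ are bounded for $t\le1$, and $Q_{(s)}$ is a contraction in the supremum norm. Corollary~\ref{cor} now follows from
\[
P_1-Q_{(1/n)}^{\,n}=\sum_{k=0}^{n-1}Q_{(1/n)}^{\,k}\big(P_{1/n}-Q_{(1/n)}\big)P_{(n-1-k)/n}.
\]

\begin{remark}
For $d\ge2$ the rate $n^{-5}$ cannot be improved, even for linear equations with exact flows. Take any $Z_1,\dots,Z_M$ as in Theorem~\ref{barrier}, and put $x=E[\exp(Z_1)\cdots\exp(Z_M)]$. The lowest nonzero component $D$ of $x-e^L$ has weight $w\le12$. The component of weight $w$ of $(\Psi_{1/n}x)^n-e^L$ is $n^{1-w/2}D$. This is the error of the $n$-step scheme for the linear equation satisfied by the truncated Brownian signature.
\end{remark}

\end{document}
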